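# Global linearization of attracting invariant manifolds under a sharp nonresonance condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study smooth linearization of a flow on the global stable manifold of a compact inflowing normally attracting invariant manifold (NAIM). We introduce a nonresonance condition formulated along orbits rather than in terms of spectra. Together with center bunching, it yields a global $C^k$ conjugacy to the linearized flow. The normal rates may be arbitrarily far apart, may cross one another, and may pass through resonances. The condition is necessary and sufficient for all quasiperiodically forced polynomial nonlinearities to be removable without loss of regularity along the manifold. We also find the sharp loss of derivatives for finitely smooth flows, which corrects the regularity asserted in a theorem of Eldering, Kvalheim and Revzen. As an application, we obtain a global linear normal form for slow-fast systems under a pointwise condition on eigenvalues.

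## 1 Introduction

A flow near an attracting invariant manifold $M$ is easiest to understand in coordinates that make the transverse motion linear. If $M$ is a NAIM, meaning that attraction toward $M$ dominates contraction within $M$, then continuous coordinates of this kind always exist [HPS77, EKR18]. Smooth ones need not exist. At an attracting equilibrium they are supplied by Sternberg's nonresonance condition [Ste57], and $C^1$ coordinates require no condition on the eigenvalues [Har60]. When Robinson adapted Sternberg's method to invariant manifolds, he remarked on the absence of a general condition to replace the one on eigenvalues [Rob71].

Eldering, Kvalheim and Revzen [EKR18, Thm 3] treated smooth linearization on the whole stable manifold of an inflowing NAIM. They assume that the normal contraction rates, at all points of $M$, lie in one interval $[a,b]$, that the tangential rates lie in $[-\delta,\delta]$, and that

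$$0<r\delta<a<b<2a-(r-1)\delta. \tag{1}$$

Thus no normal rate may be twice another, even at a different point. Other criteria for invariant manifolds [Sel83, BK94, Sak94] and for skew products or nonautonomous systems [GK98, IR15, DTZ23] are, to our knowledge, sufficient conditions based on bounds for rates or on spectral intervals.

Much more is known for special attractors. There are global results for equilibria and periodic orbits [LM13, KR21], for families of equilibria [KMS26], and for nonhyperbolic equilibria [KS25]. Resonant contracting fixed points are treated in [KL26]. Near a partially hyperbolic fixed point, Takens' theorem [Tak71] has recently been complemented by a conjugacy that is differentiable along the center manifold and needs no nonresonance [LXZZ26].

In this paper we give a replacement for the eigenvalue condition that applies to arbitrary dynamics on $M$, and we show in what sense it is optimal.

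### 1.1 Flavor of the results

The linearized flow transports polynomial vector fields on the normal fibers, and hence also linear functionals on such polynomials. At an equilibrium, a resonance among the real parts of the eigenvalues is the same thing as a nonzero functional that stays bounded for all time. We take this as the definition of a resonance along any orbit in $M$. To account for $k$ tangential derivatives, we include a weight that measures contraction within $M$.

The resulting condition depends on the order in which an orbit meets the different rates. In §5.2 we give two linear flows over a circle with the same dichotomy spectrum. Every smooth flow with the first as its linear part is globally $C^k$ linearizable. For the second, one quadratic term prevents even local $C^1$ linearization. So the theorems of [Har60] and [LXZZ26] do not extend to general NAIMs.

### 1.2 Overview of the main results

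**Theorem 1′.** *A sufficiently smooth flow is globally $C^k$ linearizable on the stable manifold of any compact inflowing $C^{k+1}$ NAIM that is $k$-center bunched and $k$-nonresonant.*

**Theorem 2′.** *A contracting linear flow is $k$-nonresonant if and only if every quasiperiodically forced polynomial nonlinearity with $C^k$ coefficients can be removed without loss of tangential regularity. If the base flow has no equilibria and its nonperiodic points are dense, there is a similar characterization without forcing.*

**Theorem 3′.** *For $C^r$ flows with rates $a,b,\delta$, the smoothness requirement of Theorem 1 is $k<(ra-b)/(a+\delta)$. In the range $k>b/a$ this threshold cannot be raised.*

Condition (1) is a special case of our bunching and nonresonance hypotheses. Under (1), a $C^{r-1}$ conjugacy is asserted in [EKR18, Thm 3] for $C^r$ vector fields. Theorem 3 gives a counterexample to that assertion, and Corollary 1 gives a corrected statement. This concerns the theorem as printed in [EKR18]. We make no claim about the original wording of [Sak94], from which its local step is quoted.

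Several of our ingredients are classical. For continuous sections, the relation between bounded dual orbits and solvability of linear equations belongs to the theory of quasi-hyperbolicity and Green functions [Mañ77, BK94, CL99, MSK03]. That theory also gives sufficient conditions for smooth solutions. Our nonlinear step follows the parameterization method [CFL03], where a loss of derivatives governed by the spread of the spectrum appears for families of fixed points. What we believe to be new is the exact criterion at each positive order $k$, the resulting global theorem, and the sharp regularity threshold.

Section 2 defines resonances. Section 3 proves Theorem 1, and §4 proves Theorems 2 and 3. Section 5 contains the application and the example, and §6 lists what remains open. Appendix A collects the Hölder estimates.

## 2 Preliminary constructions

### 2.1 Inflowing NAIMs and their stable foliations

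Let $Q$ be a smooth Riemannian manifold and $f$ a complete vector field with flow $\Phi^t$. Regularity indices are real: for noninteger $k$, the class $C^k$ is the local Hölder class $C^{\lfloor k\rfloor,k-\lfloor k\rfloor}$. The letter $C$ also denotes constants that may change from line to line.

A compact submanifold $M$ is *inflowing* if it is positively invariant and $f$ points strictly inward along $\partial M$, which may be empty. Write $\phi^t=\Phi^t|_M$ and $J^t_p=D\phi^t_p$, and put

$$\mu_t(p)=\frac1{\max\{1,\|(J^t_p)^{-1}\|\}},\qquad \nu_t(p)=\max\{1,\|J^t_p\|\}.$$

Then $\mu_{-t}(\phi^tp)=1/\nu_t(p)$. The set $\Lambda=\bigcap_{t\ge0}\phi^t(M)$ is compact and invariant, and lies in the interior of $M$.

We say that a function of $(t,p)\in[0,\infty)\times M$ *decays* if it is bounded by $Ke^{-\epsilon t}$ for some $K,\epsilon>0$. The manifold $M$ is a *NAIM* if there is a continuous invariant splitting $TQ|_M=TM\oplus E$ such that, with $A^t_p=D\Phi^t|_{E_p}$, both $\|A^t_p\|$ and $\|A^t_p\|\,\|(J^t_p)^{-1}\|$ decay.

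We use the following form of the stable foliation theorem [Fen74, HPS77]. Through the points $p\in M$ passes a continuous family of disjoint $C^1$ disks $W^s_{\rm loc}(p)$, tangent to $E_p$. They are uniformly contracted, and $\Phi^t(W^s_{\rm loc}(p))\subset W^s_{\rm loc}(\phi^tp)$ for $t\ge0$. Any continuous family of $C^1$ disks tangent to $E$ that is invariant under one map $\Phi^T$, $T>0$, agrees with this family near $M$. This last assertion is the uniqueness of the fixed point of the graph transform.

As in [EKR18], we set

$$W^s(p)=\bigcup_{t\ge0}\Phi^{-t}\big(W^s_{\rm loc}(\phi^tp)\big),\qquad W^s(M)=\bigcup_{p\in M}W^s(p).$$

### 2.2 Resonances along orbits

Let $B^t_p:H_p\to H_{\phi^tp}$ be a linear flow on a vector bundle $H\to M$ with a fiber metric. It pulls back sections $h$ and transports covectors $\eta\in H_p^*$ by

$$(\mathcal U^th)(p)=(B^t_p)^{-1}h(\phi^tp),\qquad \eta_t=\eta\circ(B^t_p)^{-1}.$$

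If $E$ and $V$ carry linear flows $A^t$ and $L^t$, let $\mathcal P_j(E,V)$ be the bundle of homogeneous polynomial maps $E_p\to V_p$ of degree $j$. It carries the flow $B^th=L^t\circ h\circ(A^t)^{-1}$.

**Definition 1.** Let $k\ge0$. A *$k$-resonance* of $H$ is a nonzero $\eta\in H^*_p$, with $p\in\Lambda$, such that

$$\sup_{t\in\mathbb R}|\eta_t|\,\mu_t(p)^k<\infty.$$

The flow $A^t$ is *$k$-nonresonant* if none of the bundles $\mathcal P_j(E,E)$, $j\ge2$, has a $k$-resonance.

The definition does not depend on the metrics. Since $\mu_t\le1$, $k$-nonresonance implies $\sigma$-nonresonance for $0\le\sigma\le k$.

**Remark 1.** Spectral nonresonance is a special case. Suppose that $E=\bigoplus E_i$ invariantly, with uniform contraction rates in compact intervals $\Sigma_i$, and that the tangential rates lie in $[-\delta,\delta]$. Suppose that $\Sigma_i-\sum_l n_l\Sigma_l$ misses $[-k\delta,k\delta]$ for every multi-index with $|n|\ge2$. Then $\mathcal P_j(E,E)$ splits into blocks, on each of which $|\eta_t|e^{-k\delta|t|}\to\infty$ in one direction of time.

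**Lemma 1.** *If $\|(B^t_p)^{-1}\|\,\nu_t(p)^k$ decays, then $H$ has no $k$-resonance.*

*Proof.* For $p'=\phi^{-t}p$ we have $\eta=\eta_{-t}\circ(B^t_{p'})^{-1}$ and $\mu_{-t}(p)=1/\nu_t(p')$. Hence $|\eta_{-t}|\mu_{-t}(p)^k\ge K^{-1}e^{\epsilon t}|\eta|$. ∎

The weight $\mu_t$ is not multiplicative along orbits. The next lemma replaces it by a weight that is. For $\xi\in T^*_pM\oplus\mathbb R$, let $\xi_t=\xi\circ(J^t_p\oplus1)^{-1}$. The maximum of $|\xi_t|$ over unit $\xi$ is $1/\mu_t(p)$.

**Lemma 2.** *The following are equivalent.*

1. *$H$ has no $k$-resonance.*
2. *For all $p\in\Lambda$ and all nonzero $\eta\in H_p^*$ and $\xi\in T_p^*M\oplus\mathbb R$, the function $w(t)=|\eta_t||\xi_t|^{-k}$ is unbounded.*
3. *For every $\Gamma>0$ and all sufficiently large $T$,*
$$\max_\pm|\eta_{\pm T}|\,\mu_{\pm T}(p)^k\ge\Gamma|\eta|\qquad(p\in\Lambda,\ \eta\in H^*_p). \tag{2}$$
4. *Inequality (2) holds with $\Gamma=2$ for some $T>0$.*

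*Proof.* The bound $|\xi_t|\le|\xi|/\mu_t$ shows that 1 implies 2. It also shows that 4 gives $\max_\pm w(t\pm T)\ge2w(t)$ for every $t$, so 4 implies 2. Clearly 3 implies 1 and 4.

Assume 2. We first use a compactness argument of Mañé [Mañ77]. There is $T_1$ such that every pair of unit covectors has $w(t)\ge2$ for some $|t|\le T_1$. Iteration gives times $t_0=0,t_1,\dots$ with $|t_{i+1}-t_i|\le T_1$ and $w(t_i)\ge2^i$. This sequence leaves $[-T,T]$. It first does so at an index $i\ge T/T_1$, and within distance $T_1$ of an endpoint. Hence

$$\max_\pm w(\pm T)\ge c\,2^{T/T_1} \tag{3}$$

for all unit $\eta,\xi$, with a uniform $c>0$.

Given $p$ and $T$, choose unit covectors $\xi^\pm$ maximizing $|\xi_{\pm T}|$, with signs such that $\langle\xi^+,\xi^-\rangle\ge0$. Their normalized sum $\xi$ satisfies $\langle\xi,\xi^\pm\rangle\ge1/\sqrt2$. The singular value decomposition gives $|\xi_{\pm T}|\ge(\sqrt2\,\mu_{\pm T})^{-1}$ for both signs. Inserting this $\xi$ in (3) proves 3. ∎

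## 3 Global linearization of nonresonant NAIMs

**Theorem 1.** *Let $k\ge1$ and $q>1$. Let $M$ be a compact inflowing NAIM for a $C^{k+q}$ vector field, and assume that $M$ is a $C^{k+1}$ submanifold. Assume further:*

- **(B)** *$\|A^t_p\|\,\|(J^t_p)^{-1}\|\,\nu_t(p)^k$ decays;*
- **(N)** *$A^t$ is $k$-nonresonant;*
- **(S)** *$\|(A^t_p)^{-1}\|\,\|A^t_p\|^q\,\nu_t(p)^k$ decays.*

*Then $E$ is $C^k$, and there is a $C^k$ diffeomorphism $\varphi:W^s(M)\to E$ such that*

$$\varphi\circ\Phi^t=A^t\circ\varphi\qquad(t\ge0).$$

*It maps $W^s(p)$ onto $E_p$, and it is the identity to first order along $M$.*

**Remark 2.** Condition (B) is the $k$-center bunching condition of [EKR18, Cor. 2]. Condition (S) always holds for large $q$, so it only specifies how smooth $f$ must be. By Lemma 1, it excludes resonances of degree $j\ge q$. Thus (N) concerns finitely many degrees, and it is automatic if $q\le2$.

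**Corollary 1.** *Let $f$ and $M$ be $C^r$, with $r\ge3$. Suppose that (1) holds and that, for $t\geq0$,*

$$\|A^t_p\|\le Ke^{-at},\qquad\|(A^t_p)^{-1}\|\le Ke^{bt},\qquad\|(J^t_p)^{\pm1}\|\le Ke^{\delta t}.$$

*Then $k_*=(ra-b)/(a+\delta)$ lies in $(r-2,r-1)$, and a global $C^k$ linearization exists for every $k\in[1,k_*)$. If $f\in C^{r+1}$, a global $C^{r-1}$ linearization exists.*

*Proof.* The bounds on $k_*$ follow from (1). For $k\le r-1$, (1) gives $(k+1)\delta<a$, which implies (B). It also gives $b-2a+k\delta<0$, which implies (N) by Lemma 1. Condition (S) holds if $b-qa+k\delta<0$. This is true for $q=r-k$ when $k<k_*$, and for $q=2$ when $k=r-1$. ∎

### 3.1 Overview of the proof of Theorem 1

The main step is to solve the homological equation $h-\mathcal U^Th=g$ in $C^k$. There is in general no invariant splitting into contracting and expanding directions, and solutions need not be unique. Instead we use (2) to split each section, non-invariantly, into a part that is small after time $T$ and a part that is small after time $-T$. This gives an approximate right inverse, which a Neumann series corrects.

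We then construct a polynomial approximate conjugacy for $\Phi^T$ and remove its error by a contraction argument. We work in $TQ|_M$ throughout, because straightening the stable foliation beforehand would cost derivatives. The classical averaging argument passes from $\Phi^T$ to the flow. Finally, the conjugacy is extended along trajectories as in [LM13, EKR18].

### 3.2 Preliminary results

We will twice use the following observation. If a map $\mathcal R$ satisfies

$$\|\mathcal Ru-\mathcal Ru'\|_0\le\tfrac12\|u-u'\|_0,\qquad\|\mathcal Ru-\mathcal Ru'\|_k\le\tfrac12\|u-u'\|_k+C\|u-u'\|_0, \tag{4}$$

then it is a $\tfrac34$-contraction for the norm $\|\cdot\|_k+4C\|\cdot\|_0$.

**Proposition 1.** *Let $k\ge0$. Let the flow on $M$ be $C^{\max\{k,1\}}$, and let $B^t$ be a $C^k$ linear flow on $H$ with no $k$-resonance. Then, for each $T_0>0$, the operator $I-\mathcal U^{T_0}$ is surjective on $C^k$ sections of $H$.*

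*Proof.* Fix a large $\Gamma$, and choose $T\in T_0\mathbb N$ satisfying (2). By continuity, (2) holds with constant $\Gamma/2$ on an open set $O$ with $\Lambda\subset O\subset\phi^T(\operatorname{int}M)$.

For $p\in O$, consider the map

$$H_{\phi^Tp}\oplus H_{\phi^{-T}p}\to H_p,\qquad(h_+,h_-)\mapsto\sum_\pm\mu_{\pm T}(p)^k(B^{\pm T}_p)^{-1}h_\pm.$$

Its adjoint is bounded below by $\Gamma/2$. Its Moore–Penrose right inverse $(S_+,S_-)$ is therefore continuous in $p$ and has norm at most $2/\Gamma$. The two endomorphisms $\mu_{\pm T}^k(B^{\pm T})^{-1}S_\pm$ sum to the identity.

Approximate these endomorphisms by $C^k$ ones with the same sum. Then multiply them by a cutoff $\chi:M\to[0,1]$ that is compactly supported in $O$ and equals $1$ near $\Lambda$. We obtain $C^k$ endomorphisms $P_\pm$ with

$$P_++P_-=\chi I,\qquad\sup_{p\in O}\|B^{\pm T}_pP_\pm(p)\|\,\mu_{\pm T}(p)^{-k}<3/\Gamma. \tag{5}$$

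Define

$$\mathcal R=\mathcal U^{-T}P_++\mathcal U^TP_-,$$

where the first term is extended by zero outside $\phi^T(\operatorname{int}M)$. Each term is a weighted composition operator. At the point $\phi^{\pm T}p$ its weight is $B^{\pm T}_pP_\pm(p)$, and its map $\psi=\phi^{\mp T}$ has $\max\{1,\|D\psi\|\}=1/\mu_{\pm T}(p)$. By (5), Lemma A.1 applies with $\omega=3/\Gamma$. The constant $C_0$ in that lemma does not depend on $T$, so (4) holds if $\Gamma$ was chosen large enough. Hence $I-\mathcal R$ is invertible on $C^k$ sections.

Choose $T'\in T_0\mathbb N$ with $\chi=1$ on $\phi^{T'}(M)$. Then $\mathcal U^{T'}(1-\chi)=0$, and

$$I-\mathcal R=(I-\mathcal U^T)(P_--\mathcal U^{-T}P_+)+(I-\mathcal U^{T'})(1-\chi).$$

Both $I-\mathcal U^T$ and $I-\mathcal U^{T'}$ have $I-\mathcal U^{T_0}$ as a left factor, so the latter is surjective. ∎

For the nonlinear step, fix $k\ge0$ and $q>1$, and let $N$ be the largest integer strictly below $q$. Let $V\to M$ be a bundle with a fiber metric and a linear flow $L^t$. Let $E\subset V$ be an invariant subbundle, and put $A^t=L^t|_E$. We assume that all these data are $C^{\max\{k,1\}}$ and that

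$$\|A^t_p\|\quad\text{and}\quad\|(L^t_p)^{-1}\|\,\|A^t_p\|^q\,\nu_t(p)^k\quad\text{decay.} \tag{6}$$

Let $E(\rho)=\{v\in E:|v|\le\rho\}$. Fiber-preserving maps $E(1)\to V$ are sections of a pullback bundle over $E(1)$, and we measure them as in Appendix A.

Consider maps $\Psi_p:V_{\phi^Tp}\to V_p$, defined near the zero section, whose fiber derivative $\partial\Psi$ is continuous. Assume $\Psi_p(0)=0$ and $\partial\Psi_p(0)=(L^T_p)^{-1}$. We call $\Psi$ *admissible* if its fiberwise Taylor polynomial $\Psi_{\le N}$ has $C^k$ coefficients and

$$\|\partial\Psi(\rho U)\|_k\le C,\qquad\|(\Psi-\Psi_{\le N})(\rho U)\|_k\le C\rho^q \tag{7}$$

for small $\rho>0$. These bounds are required uniformly for $U$ in any $C^k$-bounded set of maps $E(1)\to V$ covering $\phi^T$. We want to solve

$$G=\Psi\circ G\circ A^T. \tag{8}$$

**Proposition 2.** *The following hold for all sufficiently large $T$ and every admissible $\Psi$.*

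1. *Suppose that $\mathcal P_j(E,V)$ has no $k$-resonance for $2\le j\le N$. Then there is a polynomial $G_*=G_1+\dots+G_N$ with $C^k$ coefficients, with $G_1$ the inclusion $E\to V$, that solves (8) through degree $N$.*
2. *For any such polynomial $G_*$, its iterates under $G\mapsto\Psi\circ G\circ A^T$ converge in $C^k$, on some $E(\rho_0)$, to a solution $G=G_*+O(|v|^q)$ of (8).*

*Proof.* In degree $j$, equation (8) reads $G_j-\mathcal U^TG_j=g_j$. Here $g_j$ is a polynomial expression in $G_1,\dots,G_{j-1}$ and the coefficients of $\Psi_{\le N}$. Proposition 1 and induction prove part 1.

For part 2, let $u:E(\rho_0)\to V$ be fiber-preserving and $C^k$. Put $u_\rho(v)=u(\rho v)$ for $v\in E(1)$, and

$$[u]_i=\sup_{0<\rho\le\rho_0}\rho^{-q}\|u_\rho\|_i\qquad(i=0,k).$$

The maps with $[u]_k<\infty$ form a Banach space. All constants below are independent of $\rho_0\le1$.

*The linear part.* Let $\mathcal Ku=(L^T)^{-1}u\circ A^T$. There is $c>0$ such that $2^{-cT}\le\|A^T_p\|\le1/4$ for all large $T$. So $M$ is covered by $O(T)$ of the open sets

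$$O_i=\{p:2^{-i-2}<\|A^T_p\|<2^{-i}\},\qquad i\ge1.$$

Take a subordinate partition of unity $\chi_i$. The map $\psi_i=2^iA^T$ sends $E(1)|_{O_i}$ into $E(1)$, and

$$(\mathcal Ku)_\rho=\sum_i\chi_i\,(L^T)^{-1}\,u_{2^{-i}\rho}\circ\psi_i. \tag{9}$$

Choose a continuous horizontal distribution on $E(1)$, declare it orthogonal to the fibers, and give it the metric of $M$ with lengths multiplied by $\lambda$. Then $D\psi_i$ is block triangular. Its diagonal blocks are $J^T$ and $2^iA^T$, and its off-diagonal block is $O(1/\lambda)$. For $\lambda$ large, depending on $T$, we get $\max\{1,\|D\psi_i\|\}\le2\nu_T$. We use norms adapted to this metric.

On $O_i$ we have $2^{-iq}\le4^q\|A^T_p\|^q$. By (6), Lemma A.1 applies to the $i$th term of (9) with a constant $\omega_i$ satisfying

$$2^{-iq}\omega_i\le2^{k+1}4^qKe^{-\epsilon T}.$$

There are $O(T)$ terms, and $C_0$ depends only on $k$. Hence, for all large $T$,

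$$[\mathcal Ku]_0\le\tfrac14[u]_0,\qquad[\mathcal Ku]_k\le\tfrac14[u]_k+C[u]_0. \tag{10}$$

Fix such a $T$.

*The nonlinear part.* Let

$$\mathcal F(u)=\Psi\circ(G_*+u)\circ A^T-G_*,\qquad\mathcal B=\{u:[u]_k\le\rho_0^{1-q}\}.$$

For $u\in\mathcal B$ and $\rho\le\rho_0$, the maps $U=\rho^{-1}(G_*+u)_\rho\circ A^T$ lie in a fixed $C^k$-bounded set. So (7) applies when $\rho_0$ is small. The polynomial $\Psi_{\le N}\circ G_*\circ A^T-G_*$ has only terms of degree at least $N+1\ge q$. Together with (7), this gives $[\mathcal F(0)]_k\le C$.

For $u,u'\in\mathcal B$ we have

$$\mathcal F(u)-\mathcal F(u')=\mathcal K(u-u')+\mathcal M\cdot\big((u-u')\circ A^T\big),$$

where

$$\mathcal M=\int_0^1\Big(\partial\Psi\big((G_*+su+(1-s)u')\circ A^T\big)-\partial\Psi(0)\Big)\,ds.$$

Here $\|\mathcal M_\rho\|_k\le C$ by (7), and $\|\mathcal M_\rho\|_0\to0$ uniformly as $\rho_0\to0$. By (10) and the product inequality (A1), $\mathcal F$ satisfies (4) on $\mathcal B$ for the norms $[\cdot]_i$, once $\rho_0$ is small.

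Thus $\mathcal F$ is a $\tfrac34$-contraction on $\mathcal B$ for a norm $[\cdot]_k+4C[\cdot]_0$. In that norm, $\mathcal F(0)$ is bounded by some $R$ independent of $\rho_0$. Since $q>1$, the closed ball of radius $4R$ lies in $\mathcal B$ for small $\rho_0$. This ball is mapped into itself, so the iterates $\mathcal F^n(0)$ converge to a fixed point. ∎

### 3.3 The proof of Theorem 1

*Step 1: the stable bundle.* The bundle $E_0=TM^\perp$ is $C^k$. With respect to $TM\oplus E_0$, write

$$D\Phi^t=\begin{pmatrix}J^t&S^t\\0&A_0^t\end{pmatrix}.$$

The blocks are $C^k$, and orthogonal projection $E\to E_0$ conjugates $A^t$ to $A^t_0$. The bundle $E$ is the graph of a continuous section $\ell$ of $\mathcal P_1(E_0,TM)$, and its invariance gives

$$\ell-\mathcal U^1\ell=-(J^1)^{-1}S^1. \tag{11}$$

By (B), Lemma 1 and Proposition 1, this equation has a $C^k$ solution. It has only one continuous solution, because $\mathcal U^t\to0$ in the supremum norm. Hence $E$ is $C^k$.

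*Step 2: the time-$T$ map.* Take $V=TQ|_M$ and $L^t=D\Phi^t|_V$. Normal attraction gives $\|(J^t_p)^{-1}\|\le C\|A^t_p\|^{-1}\le C\|(A^t_p)^{-1}\|$, so (S) implies (6).

We have the invariant splitting

$$\mathcal P_j(E,V)=\mathcal P_j(E,TM)\oplus\mathcal P_j(E,E).$$

The first summand has no $k$-resonance by (B) and Lemma 1. For $j\geq2$, the second has none by (N). A resonance of the sum would restrict to a resonance of one summand, so the sum has none either.

The maps $\Psi_p=\exp_p^{-1}\circ\,\Phi^{-T}\circ\exp_{\phi^Tp}$ are admissible by Lemma A.2(2). Let $G$ be given by Proposition 2, and put $\gamma=\exp\circ\,G$. Then $\gamma$ is $C^k$, and

$$\Phi^T\circ\gamma=\gamma\circ A^T.$$

Along $M$, the map $\gamma$ is the identity to first order, so it is an embedding near $M$. The images of the fibers form a $\Phi^T$-invariant family of disks tangent to $E$. By §2.1, they agree near $M$ with the local stable fibers.

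*Step 3: the flow.* For $x\in W^s_{\rm loc}(p)$ close to $p$, define

$$\varphi_{\rm loc}(x)=\frac1T\int_0^T(A^t_p)^{-1}\gamma^{-1}(\Phi^tx)\,dt. \tag{12}$$

By Step 2, the integrand lies in $E_p$ and is $T$-periodic in $t$. Shifting the interval of integration gives $\varphi_{\rm loc}\circ\Phi^s=A^s\circ\varphi_{\rm loc}$ for $s\ge0$. The map $\varphi_{\rm loc}$ is $C^k$ and is the identity to first order along $M$. It therefore restricts to a diffeomorphism from a positively invariant neighborhood $O$ of $M$ in $\bigcup_pW^s_{\rm loc}(p)$ onto a neighborhood of the zero section.

*Step 4: globalization.* For $x\in W^s(p)$, choose $t$ with $\Phi^tx\in O$ and set

$$\varphi(x)=(A^t_p)^{-1}\varphi_{\rm loc}(\Phi^tx).$$

The conjugacy relation shows that this is independent of $t$ and that $\varphi$ conjugates the flows. For $t>0$ the point $\phi^tp$ is interior to $M$. So for large $t$, the point $\Phi^tx$ is interior to $O$ as a subset of $Q$. One value of $t$ then serves for all points of $W^s(M)$ near $x$, and $\varphi$ is $C^k$. Its inverse is $v\mapsto\Phi^{-t}\varphi_{\rm loc}^{-1}(A^tv)$ with $t$ large, which is $C^k$ for the same reason. ∎

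## 4 Optimality of the hypotheses

### 4.1 Nonresonance is necessary

In this subsection $M$, its inflowing flow, the bundle $E$ and the linear flow $A^t$ are $C^\infty$, and $\|A^t_p\|$ decays. A *$C^k$ nonlinearity* is a finite sum $g$ of $C^k$ sections of the bundles $\mathcal P_j(E,E)$, $j\ge2$. It defines a fiber-preserving flow near the zero section by

$$F^tv=A^tv+\int_0^tA^{t-s}g(F^sv)\,ds.$$

We call $g$ *$C^k$-removable* if there is a fiber-preserving map $\varphi(v)=v+O(|v|^2)$ near the zero section such that $\varphi\circ F^t=A^t\circ\varphi$ for $t\geq0$, and such that $\varphi$ and all its fiber derivatives are $C^k$.

The *forced system* is the pullback of $A^t$ to $M\times\mathbb T^2$, where the torus carries the constant vector field $\Omega=(1,\sqrt2)$.

**Theorem 2.** *For $k\ge0$, the following are equivalent.*

- **(a)** *$A^t$ is $k$-nonresonant.*
- **(b)** *Every $C^k$ nonlinearity of the forced system is $C^k$-removable.*

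*If the flow on $M$ has no equilibria and its nonperiodic points are dense, they are also equivalent to the following.*

- **(c)** *For each $\sigma\in[0,k]$, every $C^\sigma$ nonlinearity over $M$ is $C^\sigma$-removable.*

**Remark 3.** Some forcing or aperiodicity is needed. At a single equilibrium, imaginary parts can prevent a resonance among real parts from being an obstruction [Ste57, KR21].

To prove necessity, we test the homological equation against rapidly oscillating sections in a long flow box. Localization along orbit segments is a standard device in the continuous theory [CL99].

**Lemma 3.** *Suppose that the flow on $M$ has no equilibria and that its nonperiodic points are dense. Let $H$ carry a smooth linear flow, and let $\sigma\geq0$. Assume that for every $C^\sigma$ section $g$ there is a $C^\sigma$ section $h$ with*

$$\mathcal U^th-h=\int_0^t\mathcal U^sg\,ds\qquad(t\ge0). \tag{13}$$

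*Let $p\in\Lambda$, and let $\eta\in H_p^*$ and $\xi\in T^*_pM$ be nonzero, with $\xi(f)=0$. Then $w(t)=|\eta_t||\xi_t|^{-\sigma}$ is unbounded.*

*Proof.* Use smooth metrics. The pairs $(g,h)$ satisfying (13) form a closed subspace. By the open mapping theorem, $h$ can be chosen with $\|h\|_\sigma\le C\|g\|_\sigma$. We will show that

$$\int_{-T}^Tw\,dt\le C\big(w(T)+w(-T)\big), \tag{14}$$

with $C$ independent of $T,p,\eta,\xi$. This suffices. Indeed, if $w$ were bounded, (14) would make it integrable. The right side would then tend to zero along a sequence $T\to\infty$, contradicting $w>0$.

Fix $T$. By continuity, it is enough to prove (14) at nearby nonperiodic points $p$, whose orbits stay in $\operatorname{int}M$ for $|t|\le T+1$. Choose flow box coordinates $(y,t)$ along this segment, with $p=(0,0)$, $f=\partial_t$ and $dy_1=\xi$ at $p$. Then $dy_1=\xi_t$ at $(0,t)$. Extend $\eta$ to a smooth invariant section $\hat\eta$ of $H^*$ on the box, and let $\hat\eta^\sharp$ be its metric dual.

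Take smooth cutoffs $\beta(t)$ and $\chi(y)$ with values in $[0,1]$. Let $\beta$ be compactly supported in $(-T,T)$, and let $\chi=1$ near $0$. Put

$$e=\chi(y)\beta(t)w(t)\frac{\hat\eta^\sharp}{|\hat\eta|^2},\qquad g=\lambda^{-\sigma}\cos(\lambda y_1)\,e.$$

If $\chi$ has small enough support, then $|e||dy_1|^\sigma\le2$. By Lemma A.3, $\|g\|_\sigma\le C$ for large $\lambda$, and hence $\|h\|_\sigma\le C$.

By (13), the function $u=\hat\eta(h)$ satisfies $\partial_tu=\hat\eta(g)$. So $u$ equals a function $u_\pm(y)$ near $t=\pm T$, and near $y=0$ we have

$$u_+-u_-=\lambda^{-\sigma}I\cos(\lambda y_1),\qquad I=\int\beta w\,dt.$$

Choose tangent vectors $z_\pm$ at $(0,\pm T)$ with $dy_1(z_\pm)=\pi$ and $|z_\pm|=\pi/|\xi_{\pm T}|$. Let $\Delta_\pm$ be the difference operator whose step is the $y$-component of $z_\pm/\lambda$. Each of these operators multiplies $\cos(\lambda y_1)$ by $-2$. With $l=\lfloor\sigma\rfloor+1$, we obtain

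$$4^l\lambda^{-\sigma}I=\Delta_+^l\Delta_-^l(u_+-u_-)(0). \tag{15}$$

Let $y=O(1/\lambda)$. Since $u$ is independent of $t$ near $t=T$, the number $\Delta_+^lu_+(y)$ is the $l$th difference of $u$ along the segment $(y,T)+sz_+/\lambda$, $0\le s\le l$. For large $\lambda$, this segment lies in one of the fixed charts defining $\|\cdot\|_\sigma$. In that chart, split $h$ into its Taylor polynomial of degree $\lceil\sigma\rceil-1$ at $(y,T)$ and a remainder. The polynomial is zero if $\sigma=0$.

The polynomial has bounded coefficients, so its contribution is $O(\lambda^{-l})$, with a constant that may depend on the box. The remainder contributes at most

$$C\|h\|_\sigma|\eta_T|(|z_+|/\lambda)^\sigma\le C\lambda^{-\sigma}w(T),$$

with $C$ independent of the box. The same argument applies to $\Delta_-^lu_-$. Thus (15) gives $I\le C(w(T)+w(-T))+O(\lambda^{\sigma-l})$. Let $\lambda\to\infty$, and then let $\beta\to1$. ∎

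*Proof of Theorem 2.* **(a) implies (b) and (c).** Passing to the forced system does not change $|\eta_t|$ or $\mu_t$, and nonresonance persists when $k$ is lowered. So it suffices to remove a $C^k$ nonlinearity under (a).

Take $V=E$ and choose $q$ so large that (6) holds. Extend $F^t$ to the complexification of $E$. Near the zero section, the maps $F^t$ and $\Psi=(F^T)^{-1}$ are $C^k$ and holomorphic on fibers. By Cauchy's formula, all their fiber derivatives are $C^k$. Hence $\Psi$ is admissible by Lemma A.2(1).

Apply part 1 of Proposition 2 on $E$, and apply part 2 on its complexification. The limit $G$ is $C^k$, preserves real points and is holomorphic on fibers. Its local inverse has the same properties. As in (12),

$$\varphi=\frac1T\int_0^T(A^t)^{-1}\circ G^{-1}\circ F^t\,dt$$

conjugates the flows. Cauchy's formula gives the regularity of its fiber derivatives.

For the converses, let $g$ be homogeneous of degree $j$, and suppose that $\varphi$ removes it. Compare the terms of degree $j$ in $\varphi\circ F^t=A^t\circ\varphi$. This shows that $h=-\varphi_j$ solves (13) on $H=\mathcal P_j(E,E)$, where $\varphi_j$ is the Taylor term of degree $j$. So removability gives the solvability assumed in Lemma 3. We verify condition 2 of Lemma 2 for $\eta$ and $\xi=(\zeta,c)\in T^*_pM\oplus\mathbb R$.

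**(b) implies (a).** The forced base flow has no equilibria or periodic orbits. The covector

$$\zeta-\zeta(f)\,\Omega/|\Omega|^2+c\,\Omega^\perp$$

annihilates its generator $(f,\Omega)$. Under transport the torus component stays constant, and $|\zeta(f)|=|\zeta_t(f)|\le C|\zeta_t|$. So the norm of the transported covector is comparable to $|\xi_t|$, uniformly in $t$. By Lemma 3, $|\eta_t||\xi_t|^{-k}$ is unbounded.

**(c) implies (a).** The hypotheses on the base flow force $\dim M\ge2$, so there are nonzero covectors annihilating $f$. Lemma 3 with $\sigma=0$ then shows that $|\eta_t|$ is unbounded.

Put $n(t)=|\xi_t|$, and suppose that $|\eta_t|n(t)^{-k}$ is bounded. The quantities $c$ and $\zeta_t(f)$ are constant in time. By Lemma 3 they are not both zero, so $\inf n>0$. Therefore

$$\sigma=\inf\{s\in\mathbb R:|\eta_t|n(t)^{-s}\text{ is bounded}\}$$

lies in $[0,k]$. For each $\epsilon>0$, the function $w_1=|\eta_t|n^{-\sigma+\epsilon}$ is unbounded and $w_2=|\eta_t|n^{-\sigma-\epsilon}$ is bounded.

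By Lemma 3, the proof of (3) applies with exponent $\sigma$ to the invariant set of covectors with $c=\zeta(f)=0$. Choose $T$ so that the resulting lower bound is at least $3$. When $n(t)$ is large, $\xi_t/n(t)$ is close to that set. By compactness there are $R,\epsilon>0$ with the following property: whenever $n(t)\ge R$, one of the two shifts $t\mapsto t\pm T$ at least doubles both $w_1$ and $w_2$.

For $\lambda>0$, the bounded function $\min\{w_1,\lambda w_2\}$ is therefore at most half its supremum wherever $n\ge R$. So its supremum equals its supremum over $\{n<R\}$, which is at most $R^{2\epsilon}\sup w_2$. Letting $\lambda\to\infty$ shows that $w_1$ is bounded, a contradiction. ∎

### 4.2 The loss of derivatives is sharp

**Theorem 3.** *Let $0\le\delta<a<b$ with $b/a\notin\mathbb N$, and let $b/a<k\le r$. Suppose that*

$$k>\frac{ra-b}{a+\delta}.$$

*Then there is a $C^r$ vector field on $S^1\times\mathbb R^2$ for which $M=S^1\times\{0\}$ is a NAIM, with*

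$$A^t=\operatorname{diag}(e^{-at},e^{-bt}),\qquad\|(J^t_p)^{\pm1}\|\le e^{\delta t}\quad(t\geq0),$$

*whose flow is not $C^k$ conjugate to $A^t$ on any neighborhood of $M$.*

**Remark 4.** For small $\delta$, these examples satisfy (B) and (N), by Remark 1. Condition (S), with $q=r-k$, becomes $k<(ra-b)/(a+\delta)$. So (S) is optimal up to the case of equality. Moreover, for an integer $r\ge3$ and any rates satisfying (1), the theorem applies with $k=r-1$. This is the counterexample announced in §1.2.

*Proof.* Choose $s>r$ such that $\kappa=(sa-b)/(a+\delta)<k$, and note that $\kappa>0$. Choose three smooth functions:

- $z$ is odd and $2\pi$-periodic, with $|z'|\le1$ and $z(\theta)=\theta$ for $|\theta|\le1$;
- $\chi\ge0$ is nonzero and compactly supported in $(1,2)$;
- $\beta(x)=1$ for $|x|\le1/4$, and $\beta(x)=0$ for $|x|\ge1/2$.

Let $g(\theta,x)=x^s\chi(\theta/x)\beta(x)$ for $x>0$ and $0<\theta<\pi$, and let $g=0$ otherwise. This function is homogeneous of degree $s>r$ near the origin and smooth elsewhere, so it is $C^r$. Consider

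$$\dot\theta=\delta z(\theta),\qquad\dot x=-ax,\qquad\dot y=-by+g(\theta,x).$$

For initial data with $|\theta|<x\le1/4$, the quantity $e^{bt}y(t)$ is eventually constant, equal to $y+h(\theta,x)$. Here $h=0$ for $\theta\le0$, while for $\theta>0$,

$$h(\theta,x)=x^s\int_0^\infty e^{(b-sa)t}\chi\big(e^{(a+\delta)t}\theta/x\big)\,dt=c\,\theta^\kappa x^{s-\kappa},\qquad c>0.$$

Since $\kappa<k$, the function $h(\cdot,x)$ is not $C^k$ near $\theta=0$.

Suppose that a $C^k$ conjugacy exists, and let $Y$ be its last component. Then $Y\circ\Phi^t=e^{-bt}Y$ and $dY\ne0$. For integers $0\le i<b/a$, put $c_i(\theta)=\partial_x^iY(\theta,0,0)$. Since $g=O(|x|^s)$, comparison of Taylor coefficients gives $c_i\circ\phi^t=e^{(ia-b)t}c_i$. Taking suprema over the circle gives $c_i=0$. As $b/a$ is not an integer and $k>b/a$, it follows that

$$Y(\theta,x,0)=o(|x|^{b/a})$$

uniformly in $\theta$.

The function $d(\theta)=\partial_yY(\theta,0,0)$ is invariant under $\phi^t$. It vanishes nowhere, because $c_0=c_1=0$ and $dY\ne0$. For small initial data as above, we conclude that

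$$Y(\theta,x,y)=\lim_{t\to\infty}e^{bt}\,Y\big(\phi^t\theta,\,e^{-at}x,\,e^{-bt}(y+h)\big)=d(\theta)\big(y+h(\theta,x)\big).$$

Subtracting the values at two different $y$ shows that $d$ is $C^k$ near $0$. Then $h(\cdot,x)=Y(\cdot,x,0)/d$ is $C^k$ near $0$, a contradiction. ∎

## 5 Applications to geometric singular perturbation theory

### 5.1 A global linear normal form under pointwise nonresonance

Let $M_0$ be a compact manifold of equilibria of a vector field $f_0$. Suppose that the normal eigenvalues at $p\in M_0$ have real parts $-a_i(p)<0$.

**Theorem 4.** *Let $k\ge1$. Suppose that, for every $p\in M_0$,*

$$a_i(p)\ne\sum_ln_la_l(p)\quad\text{for all }i\text{ and all }|n|\ge2,\qquad\frac{\max_ia_i(p)}{\min_ia_i(p)}<q. \tag{16}$$

*Let $f$ be a $C^{k+q}$ vector field with a compact inflowing invariant $C^{k+1}$ manifold $M$. If $f$ and $M$ are sufficiently $C^1$-close to $f_0$ and $M_0$, then $M$ is a NAIM and the conclusions of Theorem 1 hold.*

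*Proof.* We first compute all normal rates in the quotient bundle $TQ|_M/TM$.

For $f_0$ we have $J^t=I$. The generator of the flow on the $j$th polynomial bundle has eigenvalues with real parts $\sum n_la_l-a_i\ne0$, so there are no resonances. The proof of Lemma 2 applies with $\Lambda=M_0$. It gives (2) with $\Gamma=3$ for all large $T$ and all $2\le j<q$.

The norm $\|A^t_p\|$ and the quantities in (B) and (S) are submultiplicative along orbits. For $f_0$ they tend to zero at each point, by (16). Since the base points are fixed, compactness shows that they are all below $1/2$ at some common large time $T$.

These finitely many inequalities at time $T$ persist for $f$ and $M$, with $\Gamma=2$. Submultiplicativity gives the required decay. The Neumann series for (11) then gives a continuous invariant complement $E$, whose flow is isomorphic to the quotient flow. Thus $M$ is a NAIM satisfying (B) and (S). Lemma 2 and Remark 2 give (N). ∎

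Consider now a smooth slow-fast system

$$\dot x=\epsilon u(x,y,\epsilon),\qquad\dot y=g(x,y,\epsilon),$$

with an attracting critical manifold that is a graph over a closed ball. Prepare the system as in [EKR18, §5.1]: adjoin a rescaled $\epsilon$ as a variable, and modify the field slightly near the boundary to make it inflowing. For any finite $k$, the persistent slow manifolds [Fen71] then form a manifold $M$ as in Theorem 4.

Suppose that the eigenvalues of $D_yg$ satisfy the first condition in (16). The bundle $E$ is trivial over a small interval of $\epsilon$, and $\epsilon$ is constant on stable fibers. We therefore obtain coordinates on the global stable manifolds of the prepared system, jointly $C^k$ in $(x,y,\epsilon)$, in which

$$\dot{\tilde x}=\epsilon h(\tilde x,\epsilon),\qquad\dot{\tilde y}=A(\tilde x,\epsilon)\tilde y$$

over the unmodified part of the slow manifold.

In [EKR18, Thm 5], all the rates over the entire critical manifold must lie within a factor of two. Condition (16) only compares rates at the same point, and it allows them to cross. With a single fast variable it holds for every $q>1$, without shrinking the critical manifold.

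### 5.2 Example: slow passage through a resonance

Theorem 1 can apply even when (16) fails. Fix $k\ge1$ and $0<\delta\le1/(3k)$. Let $b:S^1\to[3/4,5/2]$ be smooth, and consider the linear flow

$$\dot\theta=\delta\sin\theta,\qquad\dot x=-x,\qquad\dot y=-b(\theta)y. \tag{17}$$

Condition (B) holds because $(k+1)\delta<3/4$. In both cases below, the normal dichotomy spectrum over the circle is $[-5/2,-3/4]$. In both cases, the nonconstant orbits cross the resonance $b=2$.

**Case 1: $b(0)=3/4$ and $b(\pi)=5/2$.** The flow on $\mathcal P_j(E,E)$ is diagonal in the monomials $x^iy^l\partial_x$ and $x^iy^l\partial_y$. The corresponding coordinates of $\eta_t$ grow at the rates

$$1-i-lb(\theta)\qquad\text{and}\qquad b(\theta)-i-lb(\theta).$$

For $i+l\ge2$, these rates are at most $-1/2$ at $\theta=0$, and have absolute value at least $1/2$ at $\theta=\pi$. Also $\mu_t^k\ge e^{-|t|/3}$. So there is no resonance at $\pi$. Every other orbit tends to $0$ in backward time, and along it $|\eta_t|\mu_t^k\to\infty$ as $t\to-\infty$.

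Hence (N) holds. Every smooth flow with linear part (17) along the circle is globally $C^k$ linearizable.

**Case 2: $b(0)=5/2$ and $b(\pi)=3/4$.** Add $x^2$ to the equation for $y$. We claim that no local $C^1$ conjugacy to (17) exists.

Such a conjugacy would map fibers to fibers, because distinct base orbits cannot approach each other faster than $e^{-\delta t}$. Its fiber derivative along $M$ would be a continuous bundle automorphism commuting with $A^t$. Compose with the inverse of this automorphism and take the last component. This gives a function $Y=y+o(|x|+|y|)$, uniformly in $\theta$, with $\dot Y=-b(\theta)Y$ along trajectories.

Fix a nonconstant base orbit $\theta(t)$, and put $\beta(t)=\exp\big(-\int_0^tb(\theta(s))\,ds\big)$. Then $\beta(t)\asymp e^{-5t/2}$ for $t\le0$, and $\beta(t)\asymp e^{-3t/4}$ for $t\ge0$. Start at time $-S$ from $(x,y)=(\rho,0)$, with $\rho>0$ small and fixed. The quotient $Y/\beta$ is constant along this trajectory.

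At the initial time, its absolute value is at most $Ce^{-5S/2}$. As $t\to\infty$ we have $x/\beta\to0$, so the same constant equals

$$\lim_{t\to\infty}\frac{y(t)}{\beta(t)}=\rho^2e^{-2S}\int_{-S}^\infty\frac{e^{-2s}}{\beta(s)}\,ds\ge c\,e^{-2S},$$

with $c>0$ independent of $S\geq0$. This is impossible for large $S$.

Stable obstructions to smooth linearization near invariant manifolds were already studied in [BK86], and we claim no priority for that phenomenon. The point of the pair of examples is that the spectrum cannot distinguish them, whereas Definition 1 does.

## 6 Conclusion

We have proved a global Sternberg theorem for compact inflowing NAIMs with arbitrary internal dynamics. Its nonresonance condition is exact in the sense of Theorem 2. Its smoothness requirement is sharp in the sense of Theorem 3.

Theorem 2 concerns the removal of all nonlinearities without loss of tangential regularity. A particular flow may be linearizable despite a resonance. So may all sufficiently smooth flows with a given resonant linear part, if further derivatives are sacrificed. We have not classified these cases. We have also not settled equality in Theorem 3, or the optimal regularity when $k\le b/a$. Noncompact manifolds and manifolds with unstable normal directions are not treated here.

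## Appendix A Hölder estimates

Let $Y$ be a compact $C^{\max\{k,1\}}$ manifold, possibly with corners, with a continuous Riemannian metric. Let $H\to Y$ be a $C^k$ bundle with a continuous fiber metric. Choose finitely many charts with compact convex images, whose relative interiors cover $Y$, and choose frames for $H$ over them. We require the charts and frames to distort lengths by a factor of at most $2$.

Let $\|u\|_0=\sup|u|$. For $k>0$, let $\|u\|_k$ be the largest $C^k$ norm of the local representatives of $u$. We call these norms *adapted* to the metrics. Different choices give equivalent norms.

We use the standard product and interpolation inequalities [Hör76, App. A]:

$$\|uv\|_k\le C\big(\|u\|_0\|v\|_k+\|u\|_k\|v\|_0\big), \tag{A1}$$

$$\|u\|_{\alpha k_0+(1-\alpha)k_1}\le C\|u\|_{k_0}^\alpha\|u\|_{k_1}^{1-\alpha}\qquad(0\le\alpha\le1). \tag{A2}$$

For $k\ge1$, compositions of $C^k$-bounded families are $C^k$-bounded. The first lemma below is of a type familiar from the theory of transfer operators [GL03].

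**Lemma A.1.** *Let $\psi:O\to Y$ be $C^{\max\{k,1\}}$ on an open set $O\subset Y$. Let $W(y):H_{\psi(y)}\to H_y$ be $C^k$, with compact support in $O$, and let*

$$\omega>\sup\|W\|\max\{1,\|D\psi\|\}^k.$$

*Then $\mathcal Wu=W\cdot(u\circ\psi)$ satisfies*

$$\|\mathcal Wu\|_0\le\omega\|u\|_0,\qquad\|\mathcal Wu\|_k\le C_0\,\omega\|u\|_k+C\|u\|_0.$$

*Here $C_0$ depends only on $k$, while $C$ may depend on all the data except $u$.*

*Proof.* The first bound is immediate, so let $k=n+\alpha>0$, with $n$ an integer and $0\le\alpha<1$. There is $d>0$ such that any chart segment of length at most $d$ that meets $\operatorname{supp}W$ lies in $O$ and is mapped by $\psi$ into one chart. In coordinates, the norms of $W$ and $D\psi$ are at most four times their intrinsic norms, and

$$D^n(\mathcal Wu)=W\,(D^nu\circ\psi)(D\psi)^{\otimes n}+\sum_{i<n}a_i\,(D^iu\circ\psi),$$

with coefficients $a_i\in C^\alpha$ independent of $u$.

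If $\alpha=0$, this gives $\|\mathcal Wu\|_k\le C_0\omega\|u\|_k+C\|u\|_{n-1}$.

If $\alpha>0$, consider the Hölder quotient at two points within distance $d$. After decreasing $d$, the variation of the factor $D^nu\circ\psi$ contributes at most $C_0\omega\|u\|_k$. The variation of all other factors contributes at most $C\|u\|_n$. So do the pairs of points farther apart than $d$, and the supremum norms of the derivatives.

In either case, (A2) bounds the lower-order term by $\omega\|u\|_k+C\|u\|_0$. ∎

**Lemma A.2.** *A family $\Psi$ as in §3.2 is admissible in each of the following cases.*

1. *$\Psi$ and all its fiber derivatives are $C^k$.*
2. *$k\ge1$, and locally $\Psi_p(w)=\Theta(x(p),w)$ with $x\in C^k$ and $\Theta\in C^{k+q}$.*

*Proof.* In case 1, Taylor's formula writes the remainder at $\rho w$ as $\rho^{N+1}R(p,\rho w)w^{N+1}$, where $R$ and all its fiber derivatives are $C^k$. Substituting $w=U$ in this expression, or in $\partial\Psi(\rho w)$, preserves $C^k$ bounds. For $k<1$, this uses the Lipschitz dependence on $w$. Since $N+1\ge q$, we obtain (7).

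In case 2, the Taylor coefficients through degree $N$ are $C^k$. The first bound in (7) follows by composition, since $q>1$. For the second, put $\alpha=q-N\in(0,1]$ and $S=\partial_w^N\Theta\in C^{k+\alpha}$. For $w$ in a fixed ball, the function

$$S(x,\rho w)-S(x,0)=\rho\int_0^1\partial_wS(x,s\rho w)\,w\,ds$$

is $O(1)$ in $C^{k+\alpha}$ and $O(\rho)$ in $C^{k+\alpha-1}$. By (A2), it is $O(\rho^\alpha)$ in $C^k$. Hence

$$(\Theta-\Theta_{\le N})(x,\rho w)=\rho^N\int_0^1\frac{(1-s)^{N-1}}{(N-1)!}\big(S(x,s\rho w)-S(x,0)\big)w^N\,ds$$

is $O(\rho^q)$ in $C^k$. Composition with $(x(p),U)$ finishes the proof. ∎

**Lemma A.3.** *Let $Y$ and $H$ be smooth. Let $e$ be a smooth section, and let $\vartheta$ be a smooth function near its support with $d\vartheta\neq0$. Then, with $C$ depending only on $\sigma$,*

$$\limsup_{\lambda\to\infty}\|\lambda^{-\sigma}\cos(\lambda\vartheta)\,e\|_\sigma\le C\sup|e||d\vartheta|^\sigma.$$

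*Proof.* Write $\sigma=n+\alpha$ as before. Derivatives of order less than $\sigma$ tend to zero uniformly. The $n$th derivative equals

$$\lambda^{-\alpha}\cos^{(n)}(\lambda\vartheta)\,e\otimes(d\vartheta)^{\otimes n}$$

up to a term that is $O(1/\lambda)$ in $C^\alpha$. This settles the case $\alpha=0$.

If $\alpha>0$, pairs of points at distance at least $\lambda^{-1/2}$ contribute $O(\lambda^{-\alpha/2})$ to the Hölder quotient. For closer pairs, use

$$|\cos^{(n)}s-\cos^{(n)}s'|\le2|s-s'|^\alpha,\qquad|\vartheta(y)-\vartheta(y')|\le\big(|d\vartheta(y)|+o(1)\big)|y-y'|.$$

The variation of the smooth factor $e\otimes(d\vartheta)^{\otimes n}$ contributes $o(1)$. ∎
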